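\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cone}[1]{\overline{\Gamma}{}^{*}_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbf}{\mathbf{Z}}
\newcommand{\Msf}{\mathsf{M}}
\newcommand{\bit}{\mathbf{b}}
\newcommand{\chk}{\mathbf{c}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\kbf}{\mathbf{k}}
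\newcommand{\lbf}{\mathbf{l}}
\DeclareMathOperator{\ing}{\mathsf{ing}}
\DeclareMathOperator{\tc}{\mathsf{tc}}
\DeclareMathOperator{\ext}{Ext}

\title{Beyond Shannon Facets: Extension Profiles and\\
  the Boundary of the Entropy Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the facets, that is, the faces of codimension one, of the
closed entropy region. To the best of our knowledge, the only facets
identified so far are given by Shannon inequalities. We show that a
non-Shannon facet exists already for five random variables, and that
for $104$ or more variables there are infinitely many facets.

Our main result is that facets are universal. Every balanced
information inequality in $m$ variables with integer coefficients is
obtained from a facet-defining inequality in $2^{m+8}$ variables by
making the additional variables constant.

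Each of these facets is a relation between two points of the extension
profile of a tuple, or equivalently between two values of its shape
function. We also show that the MMRV inequality is not a sum of two
non-proportional information inequalities.
\end{abstract}

\section{Introduction}\label{s:intro}

The entropies of all joints of $n$ random variables form a point in
$\Rbb^{2^{n}-1}$. The closure $\cone{n}$ of the set of such points is a
convex cone, the \emph{entropy region}, and its supporting half-spaces
are the linear information inequalities. Zhang and Yeung~\cite{ZY98}
discovered that for $n\geq4$ the Shannon inequalities do not suffice to
describe this cone. Hundreds of further inequalities and several
infinite series have been found since,
see~\cite{MMRV02,Mat07b,DFZ11,CC25}. Much less is known about their
sharpness: larger computations have repeatedly replaced earlier
inequalities by stronger ones. In this article we exhibit
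non-Shannon-type inequalities for which this can never happen, since
each of them contains an open piece of the boundary of the entropy
region in its hyperplane. We then show that inequalities of this kind
account for all the others.

\subsection{The entropy region and its facets}
An information inequality \emph{defines a facet} if the points of
$\cone{n}$ at which it is tight span a hyperplane. Near a typical
point of a facet, membership in $\cone{n}$ is equivalent to this single
inequality. To the best of our knowledge, no non-Shannon-type
inequality has been shown to define a facet, for any number of
variables.

The boundary of the entropy region is known to be complicated.
Mat\'u\v{s}~\cite{Mat07b} proved that $\cone{4}$ is not polyhedral.
Kaced and Romashchenko~\cite{KR13} asked whether the boundary is made
of countably many flat facets or has curved parts. Takahashi recently
showed that $\cone{4}$ is not semialgebraic, see the account
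in~\cite{Csi26}. Recent preprints prove that validity of information
inequalities is undecidable~\cite{Und26} and that linear images of
entropy regions are universal~\cite{Uni26}.

Properties of this kind do not imply the existence of even one facet.
For example, the cone of positive semidefinite matrices of size at
least two projects onto an orthant, but it has no facets. For the
related cone of ranks of linear subspaces, the question of finding
infinitely many facets is raised in~\cite{Lin26}.

\subsection{Extension profiles and two-probe inequalities}
Matveev and Romashchenko~\cite{MR26} proposed to study a pair of random
variables through its extension profile and its shape function, and
suggested that these invariants may help to understand entropy
regions. Both notions make sense for any tuple $\Zbf$. For an
auxiliary variable $W$, which we call a \emph{probe}, let $e(\Zbf|W)$
be the vector of entropies of the joints of $\Zbf$ conditional on $W$.
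Put
\[
  \ext(\Zbf):=\set{e(\Zbf|W)\;:\;W\text{ is a probe}},
  \qquad
  \Scal(\Zbf)(f):=\sup_{\ext(\Zbf)}f,
\]
where $f$ is a linear functional. By a \emph{two-probe inequality} we
mean an inequality of the form
\[
  \Scal(\Zbf)(f_{1})+\Scal(\Zbf)(f_{2})\leq f_{0}\bigl(e(\Zbf)\bigr).
\]
It is an information inequality for $(\Zbf,A,B)$ in which the two
probes $A$ and $B$ never occur in the same term.

When $\Zbf$ is a pair, such inequalities give nothing beyond the
Shannon inequalities, see~\cite{Mat07a} and~\cite[Section~3]{Csi20}.
For triples, Csirmaz~\cite[Section~3]{Csi20} found four
non-Shannon-type inequalities of this form. We prove that one of them
defines a facet, see Theorem~\ref{th:tc}.

\begin{theoremA}\label{th:A}
  The non-Shannon-type inequality
  \begin{equation}\label{eq:five}
    \begin{split}
      I(X:Y)\leq{}& I(X:Y|A)+I(X:Y|B)+I(B:C)\\
                  &+I(A:XY|C)+I(B:C|XY)
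    \end{split}
  \end{equation}
  defines a facet of $\cone{5}$. For every $n\geq5$ the cone
  $\cone{n}$ has a non-Shannon facet.
\end{theoremA}

For $C=A$, inequality~\eqref{eq:five} becomes a perturbation of the
Ingleton inequality, namely $\ing(X,Y,A,B)\geq-I(A:B|XY)$, where
\[
  \ing(X,Y,A,B):=I(X:Y|A)+I(X:Y|B)+I(A:B)-I(X:Y).
\]

\subsection{Abundance and universality of facets}
With more variables, the number of facets is infinite, and infinitely
many of them meet far from the Shannon facets. The following statement
is proven as Theorem~\ref{th:infinite}.

\begin{theoremA}\label{th:B}
  For every $n\geq104$ the cone $\cone{n}$ has infinitely many facets.
  Infinitely many of them pass through one point at which all
  elemental Shannon inequalities are strict.
\end{theoremA}

The \emph{restriction} of an inequality to some of its variables is
obtained by making all the other variables constant. An inequality is
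\emph{balanced} if, for each variable, the coefficients of the terms
containing it sum to zero. By a theorem of Chan~\cite{Cha03}, every
information inequality is the sum of a balanced one and of instances of
monotonicity of entropy. Our main result is the following,
see Theorem~\ref{th:universal}.

\begin{theoremA}\label{th:C}
  Let $m\geq2$ and $n\geq2^{m+8}$. Every balanced information
  inequality in $m$ variables with integer coefficients is the
  restriction of a two-probe inequality that defines a facet of
  $\cone{n}$.
\end{theoremA}

Here $n$ does not depend on the inequality or on the size of its
coefficients. The given inequality need not be sharp, and nothing is
assumed about how it is proven. Consequently the facets of the single
cone $\cone{n}$ determine $\cone{m}$ completely
(Corollary~\ref{cor:determine}). In this sense all linear laws of
entropy are relations between two values of a shape function.

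The difficulty in constructing a facet is that tightness of a
non-Shannon-type inequality usually forces several conditional
independences, and each of them lowers the dimension of the face. Our
remedy is to apply the given inequality conditionally on the joint $AB$
of two probes. A two-probe inequality has no access to this joint, so
the forced independences are hidden from it. We then add dummy
variables that tie together the coefficients of the remaining terms.

\subsection{The MMRV inequality}
The inequality of Makarychev, Makarychev, Romashchenko and
Vereshchagin~\cite{MMRV02} reads
\begin{equation}\label{eq:mmrv}
  \ing(X,Y,A,B)+I(X:Y|W)+I(X:W|Y)+I(Y:W|X)\geq0 .
\end{equation}
It bounds the violation of the Ingleton inequality by the quantity
called the entanglement of $(X,Y)$ in~\cite{MR26}. We do not know
whether it defines a facet. However, the distributions constructed
in~\cite{Csi26} yield a short proof of a weaker property, see
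Section~\ref{s:mmrv}.

\begin{theoremA}\label{th:D}
  Inequality~\eqref{eq:mmrv} spans an extreme ray of the cone of all
  information inequalities in five variables.
\end{theoremA}

\subsection{Structure of the article}
Section~\ref{s:prelim} fixes the notation and recalls Chan's theorem.

In Section~\ref{s:probes} we construct linear spaces of two-probe
functionals, and show that their common zeros in the entropy region
satisfy no other linear equation.

In Section~\ref{s:lifting} we use this to lift information
inequalities to facets. The number of variables in the lift depends on
the coefficients. Section~\ref{s:series} provides the series of
inequalities that removes this dependence.

Theorems~\ref{th:A}--\ref{th:D} are proven in
Section~\ref{s:applications}.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation and conventions}
Random variables take finitely many values unless they are said to be
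Gaussian. Logarithms are binary. Tuples are written with commas and
joints by concatenation. For a tuple $(Z_{i}:i\in G)$ and $I\subset G$
we write $Z_{I}$ for the joint of the $Z_{i}$ with $i\in I$. The symbol
$\subset$ allows equality.

The entropy vector of the tuple is the function $h(I)=H(Z_{I})$, with
$h(\emptyset)=0$. The closure $\cone{G}$ of the set of entropy vectors
is a full-dimensional convex cone~\cite{Yeu08}. Its elements are called
\emph{almost entropic points}, and we use the symbols $H$ and $I$ for
them as well. Adjoining a constant variable, or a duplicate of an
existing variable, to an almost entropic point gives an almost entropic
point.

A \emph{functional} is a linear form $f(h)=\sum_{I}f_{I}\,h(I)$. It is
\emph{valid} if it is non-negative on $\cone{G}$. The \emph{elemental}
functionals are $H(Z_{i}|Z_{G\setminus i})$ and $I(Z_{i}:Z_{j}|Z_{K})$
with distinct $i,j\notin K$. Their non-negative combinations are the
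\emph{Shannon-type} functionals. A non-zero valid functional $f$
defines a facet if and only if every functional that vanishes on
$\set{h\in\cone{G}:f(h)=0}$ is a multiple of $f$.

\subsection{Balanced functionals}
A functional $f$ is \emph{balanced} if $\sum_{I\ni i}f_{I}=0$ for every
$i\in G$. For any $f$ the functional
\[
  f^{\flat}:=f-\sum_{i\in G}\Bigl(\sum_{I\ni i}f_{I}\Bigr)
  H(Z_{i}|Z_{G\setminus i})
\]
is balanced, and it depends linearly on $f$.

\begin{theorem}[Chan~\cite{Cha03}]\label{th:chan}\
  \begin{enumerate}[label=(\roman*)]
  \item A functional $f$ is valid if and only if $f^{\flat}$ is valid
    and $\sum_{I\ni i}f_{I}\geq0$ for every $i\in G$.
  \item A valid balanced functional is also non-negative on vectors of
    differential entropies.
  \end{enumerate}
\end{theorem}

\subsection{Bits, parity checks and Gaussian points}\label{s:points}
Let $F\subset G$ be non-empty, and let the variables outside $F$ be
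constant. If the variables in $F$ are all equal to one uniform bit, we
denote the entropy vector by $\bit_{F}$. If they are bits distributed
uniformly subject to having even sum, we denote it by $\chk_{F}$. Thus
\begin{equation}\label{eq:bits}
  \bit_{F}(I)=1-[\,I\cap F=\emptyset\,],
  \qquad
  \chk_{F}(I)=|I\cap F|-[\,I\supset F\,],
\end{equation}
where the bracket is $1$ if the condition holds and $0$ otherwise. A
functional is balanced if and only if it vanishes at all the points
$\bit_{\set{i}}$.

Consider a non-degenerate Gaussian vector indexed by $G$. Let $h(I)$ be
the differential entropy of its coordinates in $I$, increased by
$c\,|I|$. For large $c$ we have $h(G)\geq h(G\setminus i)$ for all $i$.
Then, by Theorem~\ref{th:chan}, every valid functional is non-negative
at $h$, so $h$ is almost entropic. We call $h$ a \emph{Gaussian point}.
Its conditional mutual informations of disjoint groups of variables
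are those of the Gaussian vector. Recall that two groups of Gaussian
variables are independent given a third group if and only if the
exponent of the joint density of the three groups contains no product
of a variable from the first group with a variable from the second.

\section{Two-probe inequalities and their neutral points}\label{s:probes}
In this section the variables are $(Z_{j}:j\in T)$ and three more
variables $A,B,C$. We regard $A$ and $B$ as probes of the tuple formed
by the $Z_{j}$ and $C$.

\subsection{Estimates of the hidden entropies}
For $J\subset T$ define
\begin{align*}
  H^{+}_{J}&:=H(Z_{J}A)+H(B|Z_{J}),\\
  H^{-}_{J}&:=H(Z_{J}A)+H(B|Z_{J}C)-I(A:Z_{T}|Z_{J}C).
\end{align*}
No term of these functionals contains both $A$ and $B$. They serve as
an upper and a lower estimate of $H(Z_{J}AB)$.

\begin{lemma}\label{l:estimates}
  For every $J\subset T$ the following identities hold:
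  \begin{align*}
    H^{+}_{J}&=H(Z_{J}AB)+I(A:B|Z_{J}),\\
    H^{-}_{J}&=H(Z_{J}AB)-I(B:C|Z_{J}A)-I(A:Z_{T}|Z_{J}BC)
               +I(A:B|Z_{T}C).
  \end{align*}
\end{lemma}
\begin{proof}
  The first identity is the definition of conditional mutual
  information. For the second one, write
  \[
    H(B|Z_{J}C)=H(B|Z_{J}A)-I(B:C|Z_{J}A)+I(A:B|Z_{J}C).
  \]
  It remains to use the two expansions of $I(A:BZ_{T}|Z_{J}C)$ by the
  chain rule, which give
  \[
    I(A:B|Z_{J}C)-I(A:Z_{T}|Z_{J}C)
    =I(A:B|Z_{T}C)-I(A:Z_{T}|Z_{J}BC).\qedhere
  \]
\end{proof}

\subsection{Frames and neutral points}
We call a function $w$ on the subsets of $T$ \emph{affine} if
$w(J)=w(\emptyset)+\sum_{j\in J}w_{j}$ for some real numbers $w_{j}$.

\begin{definition}
  A \emph{frame} on $T$ is a pair $(\Pcal,\Ncal)$ of disjoint families
  of subsets of $T$ with $\emptyset\in\Ncal$. A \emph{relation} of the
  frame is a real vector $\nu=(\nu_{J})_{J\subset T}$ supported on
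  $\Pcal\cup\Ncal$ such that $\sum_{J}\nu_{J}w(J)=0$ for every affine
  $w$. Equivalently,
  \[
    \sum_{J}\nu_{J}=0
    \qquad\text{and}\qquad
    \sum_{J\ni j}\nu_{J}=0\quad\text{for all }j\in T.
  \]
  With a relation $\nu$ we associate the two-probe functional
  \[
    \ell_{\nu}:=\sum_{S\in\Pcal}\nu_{S}H^{+}_{S}
               +\sum_{R\in\Ncal}\nu_{R}H^{-}_{R}.
  \]
\end{definition}

The coefficient of $H(Z_{J}A)$ in $\ell_{\nu}$ is $\nu_{J}$. Hence the
linear map $\nu\mapsto\ell_{\nu}$ is injective. The next lemma is an
application of the copy argument of Zhang and Yeung~\cite{ZY98}.

\begin{lemma}\label{l:valid}
  Let $\nu$ be a relation that is non-negative on $\Pcal$ and
  non-positive on $\Ncal$. If $\sum_{J}\nu_{J}H(Z_{J})$ is valid, then
  so is $\ell_{\nu}$.
\end{lemma}
\begin{proof}
  The value of $\ell_{\nu}$ depends only on the distributions of
  $(Z_{T},C,A)$ and $(Z_{T},C,B)$. We may therefore couple $A$ and $B$
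  so that $I(A:B|Z_{T}C)=0$. By Lemma~\ref{l:estimates} we then have
  $H^{-}_{J}\leq H(Z_{J}AB)\leq H^{+}_{J}$. Since $\sum_{J}\nu_{J}=0$,
  we obtain
  \[
    \ell_{\nu}\geq\sum_{J}\nu_{J}H(Z_{J}AB)
    =\sum_{J}\nu_{J}H(Z_{J}|AB)\geq0 .\qedhere
  \]
\end{proof}

We call an almost entropic point \emph{neutral} if $\ell_{\nu}$
vanishes at it for every relation $\nu$ of the frame. Consider the
following conditions:
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} the function $J\mapsto H(Z_{J}AB)$ is affine;
\item\label{N2} $I(A:B|Z_{S})=0$ for all $S\in\Pcal$;
\item\label{N3} $I(B:C|Z_{R}A)=0$ for all $R\in\Ncal$;
\item\label{N4} $I(A:Z_{T}|BC)=I(A:B|Z_{T}C)=0$.
\end{enumerate}
Condition~\ref{N4} implies $I(A:Z_{T}|Z_{J}BC)=0$ for all $J$. Hence,
by Lemma~\ref{l:estimates}, every almost entropic point satisfying
\ref{N1}--\ref{N4} is neutral.

The next definition guarantees that there are many such points.

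\begin{definition}
  A frame is \emph{admissible} if it has the following two properties.
  \begin{enumerate}[label=(F\arabic*)]
  \item\label{F1} For every $M\subset T$ with $M\notin\Pcal$ there is
    an affine $w$ such that $w(M)\neq0$ and $w(S)=0$ for all
    $S\in\Pcal$ contained in $M$.
  \item\label{F2} For every $M\subsetneq T$ there is an affine $w$
    such that $w(S)=0$ and $w(R)=1$ for all $S\in\Pcal$ and
    $R\in\Ncal$ contained in $M$.
  \end{enumerate}
\end{definition}

\subsection{Three families of neutral points}
\begin{lemma}\label{l:tests}
  Let the frame be admissible and let $M\subset T$. In each of the
  following cases there is an almost entropic point that satisfies
  \ref{N1}--\ref{N4} and has the stated properties.
  \begin{enumerate}[label=(\roman*)]
  \item\label{i:theta} If $M\notin\Ncal$: the variable $A$ is constant,
    and $I(B:C|Z_{J}A)=[\,J=M\,]$ for all $J$.
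  \item\label{i:eta} If $M\notin\Pcal$: we have $C=A$, and
    $I(A:B|Z_{J})$ is positive for $J=M$ and zero for
    $J\not\subset M$.
  \item\label{i:zeta} If $M\neq T$: the quantity $I(A:Z_{T}|Z_{J}C)$ is
    positive for $J=M$ and zero for $J\not\subset M$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In all three cases $Z_{j}$ is a duplicate of $B$ for every
  $j\notin M$. Then $Z_{J}$ determines $B$ whenever $J\not\subset M$,
  and for such $J$ we have $I(A:B|Z_{J})=I(B:C|Z_{J}A)=0$. So \ref{N2}
  and~\ref{N3} need to be checked only for subsets of $M$.

  \medskip\noindent(i)
  Let $B$ and $Z_{j}$, $j\in M$, be independent uniform bits. Let $A$
  be constant and put $C:=B+\sum_{j\in M}Z_{j}$ modulo $2$. Then
  $H(Z_{J}AB)=1+|J\cap M|$, which gives~\ref{N1}. Conditions \ref{N2}
  and~\ref{N4} hold because $A$ is constant. For $J\subsetneq M$ the
  bit $C$ is independent of $BZ_{J}$, while $I(B:C|Z_{M})=1$. This
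  gives the stated property, and also~\ref{N3}, since $M\notin\Ncal$.

  \medskip\noindent(ii)
  Let $w$ be given by~\ref{F1} and put $\tau:=1+|w(\emptyset)|$. Let
  $(A,B)$ be Gaussian with density proportional to
  \[
    \exp\bigl(-\tfrac{\tau}{2}(a^{2}+b^{2})-w(\emptyset)\,ab\bigr).
  \]
  For $j\in M$ put
  \[
    Z_{j}:=w_{j}A+B+\xi_{j},
  \]
  where the $\xi_{j}$ are standard Gaussian variables, independent of
  each other and of $(A,B)$. Take a Gaussian point of this vector, and
  adjoin the duplicates $C$ of $A$ and $Z_{j}$, $j\notin M$, of $B$.

  The variables $Z_{j}$, $j\in M$, are independent given $(A,B)$, so
  \ref{N1} holds. Conditions \ref{N3} and~\ref{N4} hold because $C=A$.
  For $J\subset M$, the density of $(A,B,Z_{J})$ is the density of
  $(A,B)$ multiplied by
  $\prod_{j\in J}\exp(-\frac12(z_{j}-w_{j}a-b)^{2})$ and by a constant.
  The coefficient of $ab$ in its exponent is $-w(J)$. Therefore
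  \begin{equation}\label{eq:gauss}
    I(A:B|Z_{J})=0\iff w(J)=0\qquad(J\subset M).
  \end{equation}
  This gives~\ref{N2} and $I(A:B|Z_{M})>0$.

  \medskip\noindent(iii)
  Let $w$ be given by~\ref{F2}. Note that $w(\emptyset)=1$. Define $A$,
  $B$ and the $Z_{j}$ as in~(ii), and put
  \[
    C:=A+\sum_{j\in M}w_{j}(Z_{j}-B)+\xi ,
  \]
  with one more independent standard Gaussian variable $\xi$. As
  before, \ref{N1} holds, and \ref{N2} follows from~\eqref{eq:gauss}.

  Let $R\in\Ncal$ and $R\subset M$. Then
  $\sum_{j\in R}w_{j}=w(R)-w(\emptyset)=0$, so
  \[
    C=\Bigl(A+\sum_{j\in R}w_{j}Z_{j}
            +\sum_{j\in M\setminus R}w_{j}^{2}A\Bigr)
      +\Bigl(\xi+\sum_{j\in M\setminus R}w_{j}\xi_{j}\Bigr).
  \]
  The first summand is a function of $(A,Z_{R})$, and the second one is
  independent of $(A,B,Z_{R})$. This proves~\ref{N3}.

  The density of $(A,B,Z_{M},C)$ has the additional factor
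  \[
    \exp\Bigl(-\tfrac12\bigl(c-a-\textstyle\sum_{j\in M}
      w_{j}(z_{j}-b)\bigr)^{2}\Bigr).
  \]
  In the total exponent, the coefficient of $az_{j}$ is
  $w_{j}-w_{j}=0$, and the coefficient of $ab$ is
  $-w(M)+\sum_{j\in M}w_{j}=-1$. Hence
  \[
    I(A:Z_{M}|BC)=0\qquad\text{and}\qquad I(A:B|Z_{M}C)>0 .
  \]
  Since $M\neq T$, the joint $Z_{T}$ is equivalent to $Z_{M}B$. So
  \ref{N4} holds and $I(A:Z_{T}|Z_{M}C)>0$. Finally, for
  $J\not\subset M$ we have
  $I(A:Z_{T}|Z_{J}C)=I(A:Z_{T}|Z_{J}BC)=0$.
\end{proof}

\subsection{The span of the neutral points}
The following theorem is the source of all our facets.

\begin{theorem}\label{th:span}
  Let the frame be admissible. If a functional $\varphi$ vanishes at
  all neutral points, then $\varphi=\ell_{\nu}$ for some relation $\nu$
  of the frame.
\end{theorem}
\begin{proof}
  We use $A,B,C$ also as elements of the ground set, and write $JAC$
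  for $J\cup\set{A,C}$ and so on. The coefficient $\varphi_{\emptyset}$
  does not affect $\varphi$. We choose it so that
  $\sum_{I}\varphi_{I}=0$.

  All the points $\bit_{\set{i}}$ satisfy \ref{N1}--\ref{N4}, so
  $\varphi$ is balanced. By~\eqref{eq:bits} it follows that
  \begin{equation}\label{eq:values}
    \varphi(\bit_{F})=-\sum_{I\cap F=\emptyset}\varphi_{I},
    \qquad
    \varphi(\chk_{F})=-\sum_{I\supset F}\varphi_{I}.
  \end{equation}

  \medskip\noindent\emph{Step 1: terms containing both probes.}
  Let $F\supset\set{A,B}$. On the sets that do not contain both $A$ and
  $B$, the point $\chk_{F}$ agrees with the neutral point
  $\sum_{i\in F}\bit_{\set{i}}$. So $\chk_{F}$ is neutral.
  By~\eqref{eq:values} and downward induction, $\varphi_{F}=0$ for all
  such $F$.

  \medskip\noindent\emph{Step 2: a normal form.}
  For every $M\subset T$ the points
  \[
    \chk_{MC},\qquad\bit_{(T\setminus M)B},\qquad\bit_{(T\setminus M)AC}
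  \]
  satisfy \ref{N1}--\ref{N4}. Indeed, $H(Z_{J}AB)$ equals $|J\cap M|$
  at the first point and $1$ at the other two. At the first point $A$
  and $B$ are constant. At the second, $A$ and $C$ are constant. At the
  third, $B$ is constant and $C=A$.

  By~\eqref{eq:values}, Step~1 and M\"obius inversion in $M$, these
  three families give, for every $J\subset T$,
  \begin{gather*}
    \varphi_{JC}+\varphi_{JAC}+\varphi_{JBC}=0,\\
    \varphi_{J}+\varphi_{JA}+\varphi_{JC}+\varphi_{JAC}=0,\\
    \varphi_{J}+\varphi_{JB}=0 .
  \end{gather*}
  Put $\eta_{J}:=\varphi_{JB}$ and $\theta_{J}:=\varphi_{JBC}$. Then
  $\varphi_{J}=-\eta_{J}$, $\varphi_{JA}=\eta_{J}+\theta_{J}$ and
  $\varphi_{JC}=-\theta_{J}-\varphi_{JAC}$, so
  \[
    \varphi=\sum_{J}\Bigl(\eta_{J}H^{+}_{J}
      +\theta_{J}\bigl(H(Z_{J}A)+H(B|Z_{J}C)\bigr)
      +\varphi_{JAC}\,H(A|Z_{J}C)\Bigr).
  \]
  Since $H(A|Z_{J}C)=I(A:Z_{T}|Z_{J}C)+H(A|Z_{T}C)$, there are real
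  numbers $\zeta_{J}$ and $\gamma$ such that
  \begin{equation}\label{eq:normal}
    \varphi=\sum_{J}\bigl(\eta_{J}H^{+}_{J}+\theta_{J}H^{-}_{J}\bigr)
      +\sum_{J\neq T}\zeta_{J}\,I(A:Z_{T}|Z_{J}C)
      +\gamma\,H(A|Z_{T}C).
  \end{equation}
  Evaluating~\eqref{eq:normal} at $\bit_{\set{B}}$ and at
  $\bit_{\set{j}}$, $j\in T$, shows that the vector $\eta+\theta$
  annihilates all affine functions. Evaluating at $\bit_{\set{A}}$ then
  gives $\gamma=0$.

  \medskip\noindent\emph{Step 3: the supports.}
  By~\eqref{eq:normal} and Lemma~\ref{l:estimates}, at every almost
  entropic point satisfying \ref{N1}--\ref{N4} we have
  \begin{equation}\label{eq:star}
    \begin{split}
      0={}&\sum_{J}\eta_{J}\,I(A:B|Z_{J})
          -\sum_{J}\theta_{J}\,I(B:C|Z_{J}A)\\
          &+\sum_{J\neq T}\zeta_{J}\,I(A:Z_{T}|Z_{J}C).
    \end{split}
  \end{equation}
  We substitute the points of Lemma~\ref{l:tests} in turn.

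  At the point~\ref{i:theta} the right-hand side of~\eqref{eq:star} is
  $-\theta_{M}$. Hence $\theta$ is supported on $\Ncal$.

  At the point~\ref{i:eta} the last two sums vanish, because $C=A$. In
  the first sum only the sets $J\subset M$ with $J\notin\Pcal$
  contribute, and the factor at $\eta_{M}$ is positive. By induction on
  $|M|$ we get $\eta_{M}=0$ for all $M\notin\Pcal$. Hence $\eta$ is
  supported on $\Pcal$.

  Now \ref{N2} and~\ref{N3} show that the first two sums
  in~\eqref{eq:star} always vanish. At the point~\ref{i:zeta} only the
  sets $J\subset M$ contribute to the third sum, and the factor at
  $\zeta_{M}$ is positive. By induction on $|M|$ we get $\zeta_{M}=0$
  for all $M\neq T$.

  Thus $\nu:=\eta+\theta$ is a relation of the frame,
  and~\eqref{eq:normal} says that $\varphi=\ell_{\nu}$.
\end{proof}

\begin{corollary}\label{cor:interior}
  For an admissible frame there is a neutral point at which all
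  elemental functionals are positive. In particular, no non-zero
  $\ell_{\nu}$ is Shannon-type.
\end{corollary}
\begin{proof}
  A non-zero $\ell_{\nu}$ involves both $A$ and $B$, but never in the
  same term. An elemental functional has a term that contains all its
  variables, so it is not of the form $\ell_{\nu}$. By
  Theorem~\ref{th:span}, each elemental functional is positive at some
  neutral point. The sum of these points is the required point.
\end{proof}

\section{Lifting inequalities to facets}\label{s:lifting}
\subsection{The frame of a list of functionals}\label{s:frame}
Let $f_{1},\dots,f_{k}$ be non-zero balanced functionals with integer
coefficients on a ground set $G$. They need not be valid. We construct
an admissible frame whose relations correspond exactly to their linear
combinations.

Repeating terms if necessary, write
\[
  f_{i}=\sum_{\sigma\in\Sigma_{i}^{+}}H(Z_{J_{\sigma}})
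       -\sum_{\sigma\in\Sigma_{i}^{-}}H(Z_{J_{\sigma}}),
  \qquad J_{\sigma}\subset G,
\]
where all the index sets are pairwise disjoint. We call their elements
the \emph{positive} and the \emph{negative terms}, and put
$\Sigma_{i}:=\Sigma_{i}^{+}\cup\Sigma_{i}^{-}$. Since $f_{i}$ is
balanced and non-zero, $\Sigma_{i}^{-}$ is non-empty.

Let $T$ consist of $G$ and the following new elements: one element $o$,
an element $e_{\sigma}$ for every term $\sigma$, and an element
$d_{\sigma}$ for every negative term $\sigma$. Put
$E_{i}:=\set{e_{\sigma}:\sigma\in\Sigma_{i}}$ and
\begin{align*}
  S_{\sigma}&:=J_{\sigma}\cup\set{e_{\sigma}}
  &&\text{for positive $\sigma$},\\
  S_{\sigma}&:=\set{d_{\sigma},e_{\sigma}},\qquad
  R_{\sigma}:=J_{\sigma}\cup\set{d_{\sigma}}
  &&\text{for negative $\sigma$}.
\end{align*}
Let $\Pcal$ consist of all the sets $S_{\sigma}$ and $T\setminus E_{i}$.
Let $\Ncal$ consist of all the sets $R_{\sigma}$ together with
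$\emptyset$ and $T$. The sets listed are pairwise distinct.

Define the vector $\nu^{i}$ by
\begin{equation}\label{eq:nu}
  \begin{split}
    \sum_{J\neq\emptyset}\nu^{i}_{J}H(Z_{J})
    ={}&\sum_{\sigma\in\Sigma_{i}}H(Z_{S_{\sigma}})
       -\sum_{\sigma\in\Sigma_{i}^{-}}H(Z_{R_{\sigma}})\\
       &+H(Z_{T\setminus E_{i}})-H(Z_{T})
  \end{split}
\end{equation}
and by $\nu^{i}_{\emptyset}:=-|\Sigma_{i}^{+}|$. It is non-negative on
$\Pcal$ and non-positive on $\Ncal$.

\begin{lemma}\label{l:frame}\
  \begin{enumerate}[label=(\roman*)]
  \item\label{i:dominate} The functional
    $\sum_{J}\nu^{i}_{J}H(Z_{J})-f_{i}$ is valid, and its restriction
    to $G$ is zero.
  \item\label{i:basis} The vectors $\nu^{1},\dots,\nu^{k}$ form a basis
    of the space of relations of the frame.
  \item\label{i:admissible} The frame is admissible.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The functional in question equals
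  \[
    \sum_{\sigma\in\Sigma_{i}^{-}}I(Z_{J_{\sigma}}:Z_{d_{\sigma}})
    +\Bigl(\sum_{\sigma\in\Sigma_{i}}
       H(Z_{e_{\sigma}}|Z_{S_{\sigma}\setminus e_{\sigma}})
       -H(Z_{E_{i}}|Z_{T\setminus E_{i}})\Bigr).
  \]
  The expression in parentheses is non-negative, because
  $S_{\sigma}\setminus e_{\sigma}\subset T\setminus E_{i}$. Every term
  vanishes when the variables outside $G$ are constant.

  \medskip\noindent(ii)
  The entries of $\nu^{i}$ sum to zero by the choice of
  $\nu^{i}_{\emptyset}$. We check that the functional~\eqref{eq:nu} is
  balanced. For $\sigma\in\Sigma_{i}$, the element $e_{\sigma}$ occurs
  in it in $S_{\sigma}$ and in $T$, with opposite signs. For an element
  outside $E_{i}$, the contributions of $T\setminus E_{i}$ and $T$
  cancel. The remaining occurrences of $d_{\sigma}$,
  $\sigma\in\Sigma_{i}^{-}$, are in $S_{\sigma}$ and $R_{\sigma}$, and
  they cancel too. The remaining occurrences of an element of $G$
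  cancel because $f_{i}$ is balanced. No other element has further
  occurrences. So $\nu^{i}$ is a relation. The entries at the sets
  $T\setminus E_{i}$ show that these relations are linearly independent.

  Let $\nu$ be any relation. After subtracting a combination of the
  $\nu^{i}$, we may assume that it vanishes at all the sets
  $T\setminus E_{i}$. The equation $\sum_{J\ni j}\nu_{J}=0$ for $j=o$
  gives $\nu_{T}=0$. Then $j=e_{\sigma}$ gives $\nu_{S_{\sigma}}=0$,
  and then $j=d_{\sigma}$ gives $\nu_{R_{\sigma}}=0$. Finally
  $\sum_{J}\nu_{J}=0$ gives $\nu_{\emptyset}=0$.

  \medskip\noindent(iii)
  We identify subsets of $T$ with their indicator vectors. By~(ii), for
  every non-zero relation there is an $i$ such that its support
  contains $T\setminus E_{i}$, all the $S_{\sigma}$ with
  $\sigma\in\Sigma_{i}$, and all the $R_{\sigma}$ with
  $\sigma\in\Sigma_{i}^{-}$. The union of these sets is $T$. Therefore,
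  for $M\neq T$, the members of $\Pcal\cup\Ncal$ contained in $M$ are
  affinely independent. An affine function can take arbitrary values on
  them, which proves~\ref{F2}.

  To prove~\ref{F1}, suppose that $M$ is an affine combination of the
  members of $\Pcal$ contained in it, with coefficients $c_{S}$ summing
  to one. We must show that $M\in\Pcal$.

  If $M=T$, we obtain a non-zero relation whose support contains no set
  $R_{\sigma}$, which is impossible. So $M\neq T$, and $M$ contains at
  most one of the sets $T\setminus E_{i}$.

  Suppose that it contains none of them. The coordinate $e_{\sigma}$
  gives $c_{S_{\sigma}}=1$ for each $S_{\sigma}\subset M$. Hence there
  is exactly one such set, and it equals $M$.

  Suppose that $T\setminus E_{i}\subset M$. The coordinate $o$ gives
  $c_{T\setminus E_{i}}=1$. For $S_{\sigma}\subset M$, the coordinate
  $e_{\sigma}$ gives $c_{S_{\sigma}}=1$ if $\sigma\in\Sigma_{i}$, and
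  $c_{S_{\sigma}}=0$ otherwise. Since the coefficients sum to one, all
  the $c_{S_{\sigma}}$ vanish, and $M=T\setminus E_{i}$.
\end{proof}

\subsection{The lifting theorem}
\begin{theorem}\label{th:lift}
  Let $f_{1},\dots,f_{k}$ be non-zero balanced functionals with integer
  coefficients on $G$, written with $n^{+}$ positive and $n^{-}$
  negative terms in total. Let
  \[
    n\geq|G|+n^{+}+2n^{-}+4 .
  \]
  Then there are linearly independent two-probe functionals
  $\hat f_{1},\dots,\hat f_{k}$ with integer coefficients, on a ground
  set of size $n$ containing $G$, such that $f_{i}$ is the restriction
  of $\hat f_{i}$ to $G$ and the following holds.
  \begin{enumerate}[label=(\roman*)]
  \item\label{i:common} All the $\hat f_{i}$ vanish at a common almost
    entropic point at which all elemental functionals are positive.
  \item\label{i:lift-valid} If $\lambda_{1},\dots,\lambda_{k}\geq0$ and
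    $\sum_{i}\lambda_{i}f_{i}$ is valid, then
    $\sum_{i}\lambda_{i}\hat f_{i}$ is valid.
  \item\label{i:lift-facet} Suppose in addition that $\lambda\neq0$ and
    that the vectors
    \[
      \bigl(f_{1}(h),\dots,f_{k}(h)\bigr),
      \qquad\text{where }h\in\cone{G}\text{ and }
      \sum_{i}\lambda_{i}f_{i}(h)=0,
    \]
    span a space of dimension $k-1$. Then
    $\sum_{i}\lambda_{i}\hat f_{i}$ defines a facet of $\cone{n}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Adding unused elements to $G$, we may assume that $n$ equals its
  lower bound. Take the frame of Section~\ref{s:frame} and put
  $\hat f_{i}:=\ell_{\nu^{i}}$. The ground set $T\cup\set{A,B,C}$ has
  $n$ elements. The $\hat f_{i}$ are linearly independent because the
  $\nu^{i}$ are. When $A,B,C$ are constant we have
  $H^{\pm}_{J}=H(Z_{J})$. So $\hat f_{i}$ restricts to $f_{i}$ by
  Lemma~\ref{l:frame}\ref{i:dominate}.

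  Assertion~\ref{i:common} is Corollary~\ref{cor:interior}.
  Assertion~\ref{i:lift-valid} follows from
  Lemma~\ref{l:frame}\ref{i:dominate} and from Lemma~\ref{l:valid}
  applied to $\sum_{i}\lambda_{i}\nu^{i}$.

  To prove~\ref{i:lift-facet}, let $\varphi$ vanish at all almost
  entropic zeros of $\sum_{i}\lambda_{i}\hat f_{i}$. These zeros
  include all neutral points. By Theorem~\ref{th:span} and
  Lemma~\ref{l:frame}\ref{i:basis} we have
  $\varphi=\sum_{i}\mu_{i}\hat f_{i}$ for some $\mu\in\Rbb^{k}$. The
  zeros also include the points $h$ from the statement, extended by
  constant variables. So $\mu$ and $\lambda$ are orthogonal to the same
  subspace of dimension $k-1$, and $\mu$ is a multiple of $\lambda$.
\end{proof}

For $k=1$ the spanning condition is vacuous. Thus every non-zero valid
balanced functional with integer coefficients is already the
restriction of a facet-defining one. The number of variables, however,
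grows with the coefficients. To keep it fixed we need the series of the
next section.

\section{A series of inequalities with known equality cases}
\label{s:series}
The inequalities below have the same shape as the series of
Mat\'u\v{s}~\cite{Mat07b}. What matters for us is that each of them is
tight at two explicit points. They are proven by gluing copies of a
distribution along a path. This is an iterated form of the copy
argument, and it is also used in~\cite{Und26}. We do not claim that
the existence of such projections of the entropy region is new, in view
of~\cite{Uni26,Lin26}. We give a short direct construction.

\subsection{Stationary links}
A \emph{link} is a tuple of ten random variables $(\Omega,U,V,\Omega')$,
where
\[
  \Omega=(X,Y,K,L),\qquad\Omega'=(X',Y',K',L').
\]
It is \emph{stationary} if $\Omega$ and $\Omega'$ have the same
distribution. Define
\begin{align*}
  a_{1}&:=H(XU|Y'K')+I(XUX':K'),\\
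  a_{2}&:=H(Y)-H(X|L),\\
  b_{1}&:=H(U|VKK')+H(UX'|X)+H(K')-H(UX'K'|\Omega),\\
  b_{2}&:=H(V|ULL')+H(VY'|Y)+H(L')-H(UVY'L'|\Omega),
\end{align*}
and
\[
  p_{0}:=H(X),\qquad
  q_{0}:=H(U|\Omega')-a_{1}-a_{2},\qquad
  r_{0}:=b_{1}+b_{2}.
\]

\begin{lemma}\label{l:stationary}
  For every stationary link and every integer $k\geq1$,
  \[
    p_{0}-k\,q_{0}+\tbinom{k}{2}\,r_{0}\geq0 .
  \]
\end{lemma}
\begin{proof}
  Form a Markov chain of copies $(\Omega_{i},U_{i},V_{i},\Omega_{i+1})$
  of the link, for $i\geq-1$. That is, draw $(U_{i},V_{i},\Omega_{i+1})$
  from its conditional distribution given $\Omega_{i}$, independently
  of the earlier variables. For $j\geq0$ put
  \[
    \xbf_{j}:=X_{0}U_{0}\cdots U_{j-1},\qquad
    \ybf_{j}:=Y_{0}V_{0}\cdots V_{j-1}.
  \]
  We prove the two inequalities
  \begin{align}
    H(\xbf_{j+1})&\leq H(\ybf_{j})+a_{1}+j\,b_{1},\label{eq:step1}\\
    H(\ybf_{j})&\leq H(\xbf_{j})+a_{2}+j\,b_{2}.\label{eq:step2}
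  \end{align}

  For~\eqref{eq:step1}, let
  \[
    \wbf:=X_{-1}U_{-1}U_{0}\cdots U_{j-1},\qquad
    \bar\wbf:=\wbf X_{0}\cdots X_{j},\qquad
    \kbf:=K_{0}\cdots K_{j}.
  \]
  By stationarity $H(\xbf_{j+1})=H(\wbf)$. Moreover,
  \[
    H(\wbf)=H(\wbf|\kbf)+I(\wbf:\kbf)
    \leq H(\ybf_{j})+H(\wbf|\ybf_{j}\kbf)+I(\bar\wbf:\kbf).
  \]
  The chain rule gives
  \begin{align*}
    H(\wbf|\ybf_{j}\kbf)&\leq H(XU|Y'K')+j\,H(U|VKK'),\\
    H(\bar\wbf)&\leq H(XUX')+j\,H(UX'|X),\\
    H(\kbf)&\leq(j+1)\,H(K'),\\
    H(\bar\wbf\kbf)&\geq H(XUX'K')+j\,H(UX'K'|\Omega).
  \end{align*}
  In the last line we conditioned each block $U_{i}X_{i+1}K_{i+1}$,
  $0\leq i<j$, on the entire past up to $\Omega_{i}$, and used the
  Markov property. These estimates add up to~\eqref{eq:step1}.

  For~\eqref{eq:step2}, let $\bar\ybf:=\ybf_{j}Y_{1}\cdots Y_{j}$ and
  $\lbf:=L_{0}\cdots L_{j}$. Then
  \begin{align*}
    H(\ybf_{j})
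    &=H(\xbf_{j}|\lbf)+H(\ybf_{j}|\xbf_{j}\lbf)
      -H(\xbf_{j}|\ybf_{j}\lbf)+I(\ybf_{j}:\lbf)\\
    &\leq H(\xbf_{j})+H(\ybf_{j}|\xbf_{j}\lbf)
      -H(\xbf_{j}|\bar\ybf\lbf)+I(\bar\ybf:\lbf)\\
    &=H(\xbf_{j})+H(\ybf_{j}|\xbf_{j}\lbf)
      +H(\bar\ybf)+H(\lbf)-H(\xbf_{j}\bar\ybf\lbf).
  \end{align*}
  In the same way as above,
  \begin{align*}
    H(\ybf_{j}|\xbf_{j}\lbf)&\leq H(Y|XL)+j\,H(V|ULL'),\\
    H(\bar\ybf)&\leq H(Y)+j\,H(VY'|Y),\\
    H(\lbf)&\leq H(L)+j\,H(L'),\\
    H(\xbf_{j}\bar\ybf\lbf)&\geq H(XYL)+j\,H(UVY'L'|\Omega).
  \end{align*}
  Since $H(Y|XL)+H(Y)+H(L)-H(XYL)=a_{2}$, we obtain~\eqref{eq:step2}.

  Adding \eqref{eq:step1} and~\eqref{eq:step2} for $j=0,\dots,k-1$
  gives
  \[
    H(\xbf_{k})\leq H(X)+k(a_{1}+a_{2})+\tbinom{k}{2}(b_{1}+b_{2}).
  \]
  On the other hand, $U_{i}$ is independent of the later variables
  given $\Omega_{i+1}$. Hence
  \[
    H(\xbf_{k})\geq\sum_{i=0}^{k-1}H(U_{i}|U_{i+1}\cdots U_{k-1})
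    \geq k\,H(U|\Omega').
  \]
  Comparing the two bounds proves the lemma.
\end{proof}

\subsection{Linear examples}\label{s:examples}
For $u\geq0$ let $\Msf_{u}$ be the space of polynomials in $s,t$ over
$\mathbb{F}_{2}$, taken modulo all monomials of degree at least $u$.
Fix $u\geq1$ and put $D:=\binom{u+1}{2}$. Then $\dim\Msf_{u}=D$ and
$\dim\Msf_{u-1}=D-u$.

Let $\pi\colon\Msf_{u}\to\Msf_{u-1}$ be the truncation. Let
$\rho\colon\Msf_{u}\to\Msf_{u-1}$ be the linear map that sends
$s^{i}t^{j}$ to $s^{i}t^{j-1}$ for $j\geq1$, and to $0$ for $j=0$. Both
maps are surjective and commute with multiplication by $s$. The kernel
of $\pi$ is spanned by the monomials of degree $u-1$, and it coincides
with the kernel of multiplication by $s$ on $\Msf_{u}$. It meets the
kernel of $\rho$ in the line spanned by $s^{u-1}$.

Let $X,X'\in\Msf_{u}$ and $Y,Y'\in\Msf_{u-1}$ be independent and
uniform. Put
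\begin{align*}
  K&:=Y+\pi X,   & L&:=Y+\rho X,   & U&:=X+sX',\\
  K'&:=Y'+\pi X',& L'&:=Y'+\rho X',& V&:=Y+sY'.
\end{align*}

\begin{lemma}\label{l:examples}
  For this link $(p_{0},q_{0},r_{0})=\bigl(\binom{u+1}{2},\,u,\,1\bigr)$.
\end{lemma}
\begin{proof}
  Each of the pairs $(K,K')$ and $(L,L')$ is uniform and independent of
  $(X,X')$. We also have
  \[
    V=K+sK'+\pi U=L+sL'+\rho U .
  \]

  Clearly $H(X)=H(U|\Omega')=D$. The joint $Y'K'$ is independent of $X$.
  It determines $\pi X'$, and hence $sX'$. Thus $a_{1}=D+0$. Further,
  $a_{2}=(D-u)-D=-u$. So $p_{0}=D$ and $q_{0}=u$.

  Next, $H(U|VKK')=H(U|\pi U)=u$, and therefore
  \[
    b_{1}=u+D+(D-u)-(2D-u)=u .
  \]
  Finally, $H(V|ULL')=0$ and
  \[
    H(UVY'L'|\Omega)=H(Y')+H(sX',\rho X')=(D-u)+(D-1).
  \]
  Therefore $b_{2}=2(D-u)-(2D-u-1)=1-u$, and $r_{0}=1$.
\end{proof}

\subsection{Removing stationarity}
\begin{proposition}\label{p:series}
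  There are balanced functionals $p,q,r$ in twelve variables, with
  integer coefficients, that have the following properties.
  \begin{enumerate}[label=(\roman*)]
  \item The functional $p-kq+\binom{k}{2}r$ is valid for every integer
    $k\geq1$.
  \item For every $u\geq1$ there is an almost entropic point $h_{u}$ at
    which $(p,q,r)=\bigl(\binom{u+1}{2},u,1\bigr)$. For $k\geq2$ the
    functional in (i) vanishes at $h_{k-1}$ and at $h_{k}$.
  \item The list $p,-q,r$ can be written with $36$ positive and $26$
    negative terms.
  \end{enumerate}
\end{proposition}
\begin{proof}
  A tuple $(\Omega,\Omega',U,V,U',V')$ contains the two links
  \[
    \Lambda=(\Omega,U,V,\Omega'),\qquad\Lambda'=(\Omega',U',V',\Omega).
  \]
  Put $p:=\bigl(p_{0}(\Lambda)+p_{0}(\Lambda')\bigr)^{\flat}$, and
  define $q$ and $r$ in the same way.

  \medskip\noindent(i)
  Take independent copies of $\Lambda$ and $\Lambda'$, and join each
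  variable of the first with the corresponding variable of the second.
  The entropy vector of the resulting link is the sum of those of
  $\Lambda$ and $\Lambda'$. Each of its two ends consists of a copy of
  $\Omega$ and an independent copy of $\Omega'$. So the link becomes
  stationary when the two components of each variable at one end are
  listed in the opposite order. Now apply Lemma~\ref{l:stationary} and
  then Theorem~\ref{th:chan}(i).

  \medskip\noindent(ii)
  Extend the link of Section~\ref{s:examples} by $U':=X'+sX$ and
  $V':=Y'+sY$. Then $\Lambda$ and $\Lambda'$ have the same
  distribution. Each of the twelve variables is a function of the
  others, so the operation $\flat$ does not change the value of any
  functional at this tuple. Let $h_{u}$ be half of its entropy vector,
  and apply Lemma~\ref{l:examples}. The last assertion follows from the
  identity
  \[
    \tbinom{u+1}{2}-ku+\tbinom{k}{2}=\tfrac12(u-k)(u-k+1).
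  \]

  \medskip\noindent(iii)
  Expanded into joint entropies, $p_{0}$, $-q_{0}$ and $r_{0}$ have
  $1$, $6$ and $8$ positive terms, and $0$, $4$ and $6$ negative terms.
  Each of them is unbalanced in just one variable, by one unit. These
  variables are $X$, $Y$ and $V$, respectively. So balancing adds three
  terms of each sign. This makes $18$ positive and $13$ negative terms
  for each of the two links.
\end{proof}

\section{Applications}\label{s:applications}
\subsection{Non-Shannon facets for five or more variables}
Denote the conditional total correlation of $(Z_{j}:j\in T)$ by
\[
  \tc(\Zbf|W):=\sum_{j\in T}H(Z_{j}|W)-H(Z_{T}|W),
\]
and write $\tc(\Zbf)$ when $W$ is constant.

\begin{theorem}\label{th:tc}
  Let $|T|=m\geq2$. The inequality
  \begin{align*}
    \tc(\Zbf)\leq{}&\tc(\Zbf|A)+\tc(\Zbf|B)+I(B:C|Z_{T})\\
      &+(m-1)\bigl(I(B:C)+I(A:Z_{T}|C)\bigr)
  \end{align*}
  is valid, is not Shannon-type, and defines a facet of $\cone{m+3}$.
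\end{theorem}
\begin{proof}
  Let $\Pcal$ consist of the singletons, and let
  $\Ncal=\set{\emptyset,T}$. The function $w(J)=1-|J|$ satisfies both
  \ref{F1} and~\ref{F2}, so the frame is admissible. Its relations are
  the multiples of the vector $\nu$ with $\nu_{\set{j}}=1$,
  $\nu_{T}=-1$ and $\nu_{\emptyset}=1-m$.

  We have $\sum_{J}\nu_{J}H^{+}_{J}=\tc(\Zbf|A)+\tc(\Zbf|B)-\tc(\Zbf)$
  and
  \[
    H^{+}_{J}-H^{-}_{J}=I(B:C|Z_{J})+I(A:Z_{T}|Z_{J}C).
  \]
  So the inequality in the statement is $\ell_{\nu}\geq0$. It is valid
  by Lemma~\ref{l:valid}, since $\tc(\Zbf)\geq0$. It defines a facet by
  Theorem~\ref{th:span}, and it is not Shannon-type by
  Corollary~\ref{cor:interior}.
\end{proof}

The case $m=2$ is inequality~\eqref{eq:five}, so Theorem~\ref{th:A} is
proven.

\subsection{Infinitely many facets}
\begin{theorem}\label{th:infinite}
  For $n\geq104$ there are linearly independent functionals
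  $\hat f_{1},\hat f_{2},\hat f_{3}$ in $n$ variables such that
  \[
    \hat f_{1}+k\,\hat f_{2}+\tbinom{k}{2}\,\hat f_{3}
  \]
  defines a facet of $\cone{n}$ for every integer $k\geq2$. These
  facets are distinct, and they have a common point at which all
  elemental functionals are positive.
\end{theorem}
\begin{proof}
  Apply Theorem~\ref{th:lift} to the list $p,-q,r$ of
  Proposition~\ref{p:series}. This requires $12+36+2\cdot26+4=104$
  variables. Take $\lambda=\bigl(1,k,\binom{k}{2}\bigr)$. The points
  $h_{k-1}$ and $h_{k}$ give two linearly independent vectors
  orthogonal to $\lambda$, so Theorem~\ref{th:lift}\ref{i:lift-facet}
  applies. Different $k$ give non-proportional functionals. The common
  point is provided by Theorem~\ref{th:lift}\ref{i:common}.
\end{proof}

\subsection{Every inequality is the restriction of a facet}
For $I\subset\set{1,\dots,m}$ with $|I|\geq2$ and with largest element
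$i$, put
\[
  g_{I}:=H(Z_{i})+H(Z_{I\setminus i})-H(Z_{I}).
\]
Every balanced functional with integer coefficients is an integer
combination of the $g_{I}$. Indeed, we can cancel its terms with
$|I|\geq2$ one by one, starting from the largest sets. What remains is
balanced and involves only singletons, so it is zero.

\begin{theorem}\label{th:universal}
  Let $m\geq2$ and $n\geq2^{m+8}$. Every valid balanced functional $f$
  in $m$ variables with integer coefficients is the restriction of a
  two-probe functional with integer coefficients that defines a facet
  of $\cone{n}$.
\end{theorem}
\begin{proof}
  Let $g_{1},\dots,g_{N}$ be the list of all the functionals $g_{I}$
  and $-g_{I}$, so that $N=2(2^{m}-m-1)$. Since the list contains the
  negative of each of its members, we can write
  \[
    f=\sum_{\alpha=1}^{N}k_{\alpha}\,g_{\alpha}
    \qquad\text{with integers }k_{\alpha}\geq2 .
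  \]

  Let $G$ consist of the $m$ original variables and of $N$ disjoint
  groups of twelve new variables. Let
  $p_{\alpha},q_{\alpha},r_{\alpha}$ be the functionals of
  Proposition~\ref{p:series} on the group $\alpha$. We apply
  Theorem~\ref{th:lift} to the $2N+1$ functionals
  \[
    \sum_{\alpha}p_{\alpha},
    \qquad
    g_{\alpha}-q_{\alpha}\quad(1\leq\alpha\leq N),
    \qquad
    r_{\alpha}\quad(1\leq\alpha\leq N).
  \]
  This list does not depend on $f$. Each $g_{\alpha}$ contributes at
  most $5$ to $n^{+}+2n^{-}$. So the number of variables required is at
  most
  \[
    m+N(12+36+2\cdot26+5)+4\leq2^{m+8}.
  \]

  As the weights $\lambda$ take $1$, $k_{\alpha}$ and
  $\binom{k_{\alpha}}{2}$, respectively. The weighted sum is
  \begin{equation}\label{eq:weighted}
    f+\sum_{\alpha}\Bigl(p_{\alpha}-k_{\alpha}q_{\alpha}
      +\tbinom{k_{\alpha}}{2}r_{\alpha}\Bigr).
  \end{equation}
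  It is valid, and its restriction to the original variables is $f$.

  It remains to check the spanning condition. For each $\alpha$ and
  each $u\in\set{k_{\alpha}-1,k_{\alpha}}$, put the point $h_{u}$ on the
  group $\alpha$ and make all other variables constant. The
  functional~\eqref{eq:weighted} vanishes at this point. The pair
  $(g_{\beta}-q_{\beta},\,r_{\beta})$ takes the value $(-u,1)$ for
  $\beta=\alpha$ and the value $(0,0)$ for $\beta\neq\alpha$. So these
  $2N$ points give linearly independent vectors, and
  Theorem~\ref{th:lift}\ref{i:lift-facet} applies.
\end{proof}

\begin{corollary}\label{cor:determine}
  Let $m\geq2$ and $n\geq2^{m+8}$. Let $h$ be a point in $m$ variables
  that satisfies the Shannon inequalities. Then $h$ is almost entropic
  if and only if its extension by $n-m$ constant variables satisfies
  all the facet-defining two-probe inequalities of $\cone{n}$.
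\end{corollary}
\begin{proof}
  Necessity is clear. Conversely, by Theorem~\ref{th:universal}, every
  valid balanced functional with rational coefficients is non-negative
  at $h$. The valid balanced functionals form a convex cone that
  contains all the $g_{I}$. So this cone has non-empty interior in the
  space of balanced functionals, and its rational elements are dense in
  it. Hence every valid balanced functional is non-negative at $h$. By
  Theorem~\ref{th:chan}(i), so is every valid functional.
\end{proof}

\subsection{The Ingleton score as a coefficient of a facet}
The weights in Theorem~\ref{th:lift} need not be rational. Let $\iota$
be the least constant for which $\ing(X,Y,A,B)+\iota\,H(XYAB)$ is
valid. This is the largest normalized violation of the Ingleton
inequality. It is positive, and its value is unknown,
see~\cite{DFZ11,MC16}.

\begin{corollary}
  The cone $\cone{33}$ has a facet-defining functional that has both
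  $1$ and $\iota$ among its coefficients.
\end{corollary}
\begin{proof}
  Take $f_{1}:=\ing$ and $f_{2}:=H(XYAB)^{\flat}$. They have $9$
  positive and $8$ negative terms in total, and $4+9+16+4=33$. The
  functional $f_{1}+\iota f_{2}$ is valid by Theorem~\ref{th:chan}(i).
  By compactness there is an almost entropic point with $H(XYAB)=1$ and
  $f_{1}=-\iota$. At this point $f_{2}\leq1$ and
  $f_{1}+\iota f_{2}\geq0$, so $f_{2}=1$. Thus
  Theorem~\ref{th:lift}\ref{i:lift-facet} applies with
  $\lambda=(1,\iota)$. In the lifted functional, the coefficient of
  $H(Z_{T\setminus E_{i}}A)$ is $\lambda_{i}$.
\end{proof}

\subsection{Extremality of the MMRV inequality}\label{s:mmrv}
We use three known facts about quadruples $(X,Y,A,B)$.
\begin{enumerate}[label=(\alph*)]
\item\label{f:linear} The rank vectors of quadruples of subspaces over
  finite fields with $\ing=0$ span a hyperplane, and rank vectors of
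  subspaces are almost entropic~\cite{HRSV00}.
\item\label{f:bells} If $A,B$ are independent uniform bits,
  $X=\min\set{A,B}$ and $Y=\max\set{A,B}$, then $\ing=-I(X:Y)<0$.
\item\label{f:rs} For every odd $m\geq3$ there is a quadruple with
  $H(X|Y)=H(Y|X)=\log m$ and $\ing=-\log m+O(\sqrt{\log m})$, see
  \cite[Theorem~5, Claim~6 and Corollary~7]{Csi26}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:D}]
  Suppose that the left-hand side of~\eqref{eq:mmrv} is the sum of two
  valid functionals $\varphi$ and $\varphi'$. Then $\varphi$ vanishes
  at every almost entropic point at which~\eqref{eq:mmrv} is tight.

  The points $\bit_{\set{i}}$ are tight, so $\varphi$ is balanced. No
  term of~\eqref{eq:mmrv} contains $W$ together with $A$ or $B$. Hence
  $\chk_{F}$ is tight whenever $F$ contains $W$ and at least one of
  $A,B$. As in Step~1 of the proof of Theorem~\ref{th:span}, we get
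  $\varphi_{F}=0$ for all such $F$.

  The remaining terms of $\varphi$ that contain $W$ are $H(W)$,
  $H(XW)$, $H(YW)$ and $H(XYW)$, and their coefficients sum to zero.
  Therefore
  \[
    \varphi=\psi+c_{1}I(X:Y|W)+c_{2}I(X:W|Y)+c_{3}I(Y:W|X),
  \]
  where $\psi$ involves only $X,Y,A,B$. A quadruple of subspaces with
  $\ing=0$, extended by $W=X\cap Y$, gives a tight point at which the
  last three terms vanish. By~\ref{f:linear} we get $\psi=c_{0}\ing$.

  The point $\bit_{\set{A,B}}$ shows that $c_{0}\geq0$.
  Example~\ref{f:bells} with constant $W$ gives $c_{1}\geq c_{0}$. The
  quadruples~\ref{f:rs} with $W=X$ and with $W=Y$ give, as
  $m\to\infty$, the inequalities $c_{2}\geq c_{0}$ and
  $c_{3}\geq c_{0}$. The same holds for $\varphi'$, whose coefficients
  are $1-c_{0},\dots,1-c_{3}$. Hence $c_{0}=c_{1}=c_{2}=c_{3}$, and
  $\varphi$ is proportional to the left-hand side of~\eqref{eq:mmrv}.
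\end{proof}

\subsection{What remains open}
Our construction needs at least five variables, and it does not decide
whether $\cone{4}$ has a non-Shannon facet. We have not tried to
optimize the numbers $104$ and $2^{m+8}$. Finally, the Gaussian points
of Lemma~\ref{l:tests} need not lie in the cone of ranks of subspaces.
The question of~\cite{Lin26} about facets of that cone is therefore not
settled by our results.

\end{document}
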